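# A short proof of the phase transition for extremes of the Karlin model with multiplicative noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durieu and Wang proved that the extremes of the heavy-tailed Karlin model with multiplicative noise have three limiting regimes. We give a short proof of their theorem in its general form. One elementary product inequality, used twice, reduces the Laplace functional to a one-dimensional expectation. The proof needs no analysis of occupancy counts and no de-Poissonization coupling. It also removes their density and near-monotonicity assumptions in the critical regime.

## 1. The theorem

Let $(Y_i)$, $(\varepsilon_\ell)$ and $(Z_i)$ be three independent i.i.d. sequences. The *labels* $Y_i$ take values in $\mathbb N$, with $\mathbb P(Y_i=\ell)=p_\ell$. The *weights* $\varepsilon_\ell$ and the *noise* $Z_i$ are copies of nonnegative variables $\varepsilon$ and $Z$, with tail functions $\bar F_\varepsilon$ and $\bar F_Z$. Put
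$$X_i=\varepsilon_{Y_i}Z_i,\qquad \nu(t)=\#\{\ell:p_\ell\ge 1/t\}.$$
For normalizing constants $r_n>0$ we treat two sampling schemes together:
$$\text{(D)}\quad \xi_n=\sum_{i=1}^n\delta_{(X_i/r_n,\ i/n)},\qquad\qquad \text{(P)}\quad \xi_n=\sum_{i=1}^{N(n)}\delta_{(X_i/r_n,\ U_i)}.$$
In (D), let $E=[0,1]$ and let $\mu$ be Lebesgue measure. In (P), $\mu$ is a probability measure on a locally compact second countable Hausdorff space $E$. The $U_i$ are i.i.d. with law $\mu$, and $N(n)$ is Poisson with mean $n$, independently of each other and of the rest.

Convergence in distribution, written $\Rightarrow$, refers to the vague topology on Radon point measures on $(0,\infty]\times E$. Points with first coordinate $0$ are discarded. We write $RV_\rho$ for regular variation at infinity with index $\rho$.

Fix $\alpha,\alpha'>0$ and $\beta\in(0,1)$. The limits use the following variables, independent of each other and of the labels and weights:

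- the arrival times $\Gamma_j$ of a unit-rate Poisson process;
- locations $U_j,U_{j,i}$ with law $\mu$, and copies $Z_{j,i}$ of $Z$;
- Sibuya variables $Q_j$, with $\mathbb E z^{Q_j}=1-(1-z)^\beta$;
- a positive stable variable $S_\beta$, with $\mathbb E e^{-tS_\beta}=e^{-t^\beta}$.

Finally, set $\Lambda(x)=\mathbb E\big[\bar F_Z(x/\varepsilon)^\beta\big]$, where $\bar F_Z(\infty)=0$.

**Theorem 1.** *The following hold in both schemes.*

**(N) Noise dominance.** *Suppose $\bar F_Z\in RV_{-\alpha'}$ and $n\bar F_Z(r_n)\to1$. Suppose that $\sum_\ell p_\ell\varepsilon_\ell^\gamma<\infty$ a.s. for some $\gamma>\alpha'$. Then, conditionally on almost every realization of the weights, and hence also unconditionally,*
$$\xi_n\Rightarrow\sum_{j\ge1}\delta_{(\varepsilon_{Y_j}\Gamma_j^{-1/\alpha'},\ U_j)}.$$

**(S) Signal dominance.** *Suppose $\nu\in RV_\beta$, $\bar F_\varepsilon\in RV_{-\alpha}$, and $\bar F_Z(z)=O(z^{-\gamma})$ for some $\gamma>\alpha/\beta$. If $\Gamma(1-\beta)\nu(n)\bar F_\varepsilon(r_n)\to1$, then*
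$$\xi_n\Rightarrow\sum_{j\ge1}\sum_{i=1}^{Q_j}\delta_{(\Gamma_j^{-1/\alpha}Z_{j,i},\ U_{j,i})}.$$

**(C) Critical regime.** *Suppose $\alpha=\alpha'\beta$, $\bar F_\varepsilon\in RV_{-\alpha}$, $\bar F_Z\in RV_{-\alpha'}$, $\nu(t)\sim c_0t^\beta$ with $c_0>0$, and*
$$\bar F_\varepsilon(x)+\bar F_Z(x)^\beta=o(\Lambda(x)),\qquad x\to\infty.\tag{1}$$
*If $\Gamma(1-\beta)\nu(n)\Lambda(r_n)\to1$, then*
$$\xi_n\Rightarrow\sum_{j\ge1}\delta_{(S_\beta^{1/\alpha'}\Gamma_j^{-1/\alpha'},\ U_j)}.$$

*In each case the associated random sup-measures also converge in distribution.*

### Previous results

The phase transition is due to Durieu and Wang [5], building on their theorem for the model without noise [4]. They state it for Pareto laws in their Theorem 1.1, for scheme (P) in Theorems 3.1–3.3, and for scheme (D) in Theorem 4.1. I know of no other proof. Related limits for different, aggregated models appear in [9, 10].

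Theorem 1 contains all these statements of [5]. To compare hypotheses, let $\tilde Z_b$ be the maximum of an independent Sibuya($b$) number of copies of $Z$. Its tail function is $\bar F_Z^{\,b}$.

- In (N) the hypotheses are the same. The normalization in [5, Theorem 4.1(iii)] has $\bar F_\varepsilon$ as a misprint for $\bar F_Z$; compare their Theorem 3.1.
- In (S), they assume $\mathbb E\tilde Z_{\beta-\eta}^{\alpha+\eta}<\infty$ for some $\eta>0$. Markov's inequality then gives our hypothesis with $\gamma=(\alpha+\eta)/(\beta-\eta)$.
- In (C), $\Lambda$ is the tail of the independent product $\varepsilon\tilde Z_\beta$, so the normalization is theirs. Write $\bar F_Z(x)=x^{-\alpha'}L_Z(x)$. Their Assumption 3.1(iii) is
$$\max\big\{\bar F_\varepsilon\big(x(1\wedge L_Z(x)^{-1/\alpha'})\big),\ x^{-\alpha},\ \bar F_Z(x)^\beta\big\}=o(\Lambda(x)),$$
which implies (1) by monotonicity. Their Assumption 3.1(iv) is our condition on $\nu$.

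The Pareto statement is derived in Section 5.

### What is new

The proof in [5] treats (S) and (C) by conditioning on the labels. It must then control the number $J_{n,k}$ of labels drawn exactly $k$ times, uniformly in $k$.

For (S), it uses the noiseless limit theorem, a four-region truncation and a uniform integrability estimate. For (C), it uses three successive approximations. These rest on a uniform bound in $k$, summation by parts, Gamma and Mittag-Leffler estimates, and a variance computation. A separate coupling then passes from (P) to (D).

We condition on the weights in all three regimes, and the counts $J_{n,k}$ never appear. The key new step is inequality (8), which holds in both schemes. The proof does not use Assumption 3.1(i) and (ii) of [5], which require a density for $\varepsilon$ and near-monotonicity of two slowly varying functions. Section 6, which is not needed for Theorem 1, extends the critical limit to general $\nu\in RV_\beta$.

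Several ingredients are borrowed. Studying maxima of exchangeable variables through conditional independence goes back to Berman [1], and [5] does this for (N). The function $\Phi$ below and its asymptotics are due to Karlin [7]; see also [6]. The domination arguments are of Breiman's type [3]. The first comparison in our proof of (C) is the computation in [5, Lemma 3.3]. We prove everything we need from these sources.

## 2. Preliminaries

We use the following textbook facts.

**Laplace functionals** [8, Chapter 3]. We have $\xi_n\Rightarrow\xi$ if $\mathbb Ee^{-\xi_n(f)}\to\mathbb Ee^{-\xi(f)}$ for every continuous $f\ge0$ with compact support. A Poisson process with intensity $m$ has Laplace functional $\exp(-\int(1-e^{-f})\,dm)$.

**Potter's bound** [2, Theorem 1.5.6]. Let $R\in RV_\rho$ be monotone and positive on $[t_0,\infty)$, where $t_0>0$. For each $\eta>0$ there is a constant $C$ such that
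$$R(s)/R(t)\le C\max\{(s/t)^{\rho-\eta},(s/t)^{\rho+\eta}\},\qquad s,t\ge t_0.$$
In particular, $R(t)=t^{\rho+o(1)}$.

**Karamata's theorem** [2, Theorem 1.5.11]. If a tail function $\bar F$ is in $RV_{-\alpha}$ and $\sigma>\alpha$, then
$$\int_0^t y^{\sigma-1}\bar F(y)\,dy\sim t^\sigma\bar F(t)/(\sigma-\alpha).$$

Below, $C$ denotes a constant that does not depend on $n$ and may change from line to line.

**A product inequality.** For finitely or countably many $q_j\in[0,1]$ with $s=\sum_jq_j<\infty$,
$$0\le e^{-s}-\prod_j(1-q_j)\le\sup_jq_j.\tag{2}$$
Indeed, $e^{-q}(1-q^2)\le1-q\le e^{-q}$ on $[0,1]$. So the product is at most $e^{-s}$, and it is at least $e^{-s}(1-\sum_jq_j^2)\ge e^{-s}-se^{-s}\sup_jq_j$.

**Karlin's function.** Put
$$\Phi(t)=\sum_\ell(1-e^{-tp_\ell}).$$
This function is continuous and increasing, and $\Phi(t)\le t$. If $\nu\in RV_\beta$, then
$$\Phi(t)=\int_0^\infty e^{-y}\nu(t/y)\,dy\sim\Gamma(1-\beta)\nu(t).\tag{3}$$
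The equality is Fubini's theorem. The asymptotic relation follows by dominated convergence: $\nu(t/y)/\nu(t)$ tends to $y^{-\beta}$, and for large $t$ it is at most $1+Cy^{-(1+\beta)/2}$ by monotonicity and Potter's bound.

Consequently $\Phi(ts)/\Phi(t)\to s^\beta$ as $t\to\infty$. This is uniform for $s$ in bounded intervals, because the functions are monotone in $s$ and the limit is continuous.

## 3. The reduction

In each regime the normalization forces $r_n\to\infty$. Fix a continuous $f\ge0$ with compact support in $(0,\infty]\times E$, and put $g=1-e^{-f}$. Choose $\kappa>0$ such that $g(y,u)=0$ for $y\le\kappa$, and set $g(0,u)=0$.

Let $\mu_n=\frac1n\sum_{i=1}^n\delta_{i/n}$ in scheme (D), and $\mu_n=\mu$ in scheme (P). For $x\ge0$ define
$$h_n(x)=\mathbb E\!\int g(xZ,u)\,\mu_n(du),\qquad h(x)=\mathbb E\!\int g(xZ,u)\,\mu(du),\qquad v(x)=\mathbb P(xZ>1).$$
The function $h$ is continuous, and
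$$0\le h_n(x),\,h(x)\le v(x/\kappa),\qquad |h_n(x)-h(x)|\le\omega_n\,v(x/\kappa),\tag{4}$$
where $\omega_n=\sup_y|\int g(y,u)(\mu_n-\mu)(du)|$. In (P) we have $\omega_n=0$. In (D) we have $\omega_n\to0$, by uniform continuity of $g$ on $[0,\infty]\times[0,1]$.

Write $m_a(dy)=ay^{-a-1}dy$ on $(0,\infty)$. If $\bar F_Z\in RV_{-\alpha'}$, then
$$h_n\le Cv,\qquad \frac{h_n(x)}{v(x)}\to\theta:=\int g\,d(m_{\alpha'}\otimes\mu)\quad\text{as } n\to\infty \text{ and } x\downarrow0\text{ jointly}.\tag{5}$$
To see this, note that $\mathbb P(xZ>y)/v(x)\to y^{-\alpha'}$ as $x\downarrow0$, for each $y>0$. Thus $\mathbb P(xZ\in\cdot)/v(x)\to m_{\alpha'}$ vaguely on $(0,\infty]$, and so $h(x)/v(x)\to\theta$. Also $v(x/\kappa)/v(x)$ is bounded on $(0,\infty)$: it has a finite limit at $0$, and $v$ is positive, nondecreasing and at most $1$. Now (5) follows from (4).

**Step 1: fix the weights.** Write $\mathbb P_*$ and $\mathbb E_*$ for probability and expectation given $(\varepsilon_\ell)$. Under $\mathbb P_*$ the $X_i$ are i.i.d. Put
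$$T_n=\sum_\ell p_\ell\,n\,h_n(\varepsilon_\ell/r_n).$$
In scheme (P), $\xi_n$ is conditionally Poisson, and $\mathbb E_*e^{-\xi_n(f)}=e^{-T_n}$.

In scheme (D), $\mathbb E_*e^{-\xi_n(f)}=\prod_{i\le n}(1-q_i)$ with $q_i=\mathbb E_*g(X_1/r_n,i/n)$. These $q_i$ sum to $T_n$, and each is at most $\mathbb P_*(X_1>\kappa r_n)$. By (2), in both schemes and for every realization of the weights,
$$\big|\mathbb E_*e^{-\xi_n(f)}-e^{-T_n}\big|\le\mathbb P_*(X_1>\kappa r_n)\to0.\tag{6}$$

**Step 2: average over the weights.** Put
$$H_n=n\,h_n(\varepsilon/r_n).$$
The summands of $T_n$ are independent, so
$$\mathbb Ee^{-T_n}=\prod_\ell(1-q_\ell),\qquad q_\ell=\mathbb E\big(1-e^{-p_\ell H_n}\big).\tag{7}$$
These $q_\ell$ sum to $\mathbb E\Phi(H_n)\le n$, and each is at most $\mathbb E(1-e^{-H_n})$. Applying (2) again and taking expectations in (6), we obtain
$$\boxed{\ \big|\mathbb Ee^{-\xi_n(f)}-e^{-\mathbb E\Phi(H_n)}\big|\le\mathbb P(X_1>\kappa r_n)+\mathbb E\big(1-e^{-H_n}\big).\ }\tag{8}$$
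If $H_n\to0$ a.s., the right side tends to $0$. It then remains only to find the limit of $\mathbb E\Phi(H_n)$.

## 4. Proof of Theorem 1

### Noise dominance

Fix weights with $\sum_\ell p_\ell\varepsilon_\ell^\gamma<\infty$, and put $W=\sum_\ell p_\ell\varepsilon_\ell^{\alpha'}<\infty$. For each $x\ge0$ we have $nv(x/r_n)=n\bar F_Z(r_n/x)\to x^{\alpha'}$. Hence (5) gives $nh_n(x/r_n)\to\theta x^{\alpha'}$.

For large $n$ we also have $nv(x/r_n)\le C(1+x^\gamma)$ for all $x\ge0$. This follows from monotonicity when $x\le1$, from Potter's bound when $1\le x\le r_n$, and from $n=O(r_n^\gamma)$ when $x>r_n$.

Since $h_n\le Cv$, dominated convergence gives $T_n\to\theta W$. By (6),
$$\mathbb E_*e^{-\xi_n(f)}\to e^{-\theta W}.$$
Given the weights, the limit in (N) is Poisson with intensity $W\,m_{\alpha'}\otimes\mu$, because multiplication by $x>0$ maps $m_{\alpha'}$ to $x^{\alpha'}m_{\alpha'}$. Its Laplace functional is therefore $e^{-\theta W}$. The exceptional set of weights does not depend on $f$, so (N) follows.

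### Signal dominance

By (4), $h_n(x)$ and $h(x)$ are at most $1\wedge Cx^\gamma$. The normalization gives $r_n=n^{\beta/\alpha+o(1)}$. Since $\gamma\beta>\alpha$, we get $H_n\le Cnr_n^{-\gamma}\varepsilon^\gamma\to0$.

Set $\phi_n(s)=\Phi(ns)/\Phi(n)$ and $\rho_n=\Phi(n)\,\mathbb P(\varepsilon/r_n\in\cdot)$, so that
$$\mathbb E\Phi(H_n)=\int\phi_n(h_n(x))\,\rho_n(dx).$$
By (3), $\rho_n((x,\infty))\to x^{-\alpha}$ for every $x>0$. Also $\phi_n\circ h_n\to h^\beta$ uniformly, and $h^\beta$ is bounded and continuous. So for each $\delta>0$, the integral over $(\delta,\infty)$ tends to $\int_\delta^\infty h^\beta\,dm_\alpha$.

For the integral over $[0,\delta]$, choose $b\in(\alpha/\gamma,\beta)$ and put $\sigma=b\gamma>\alpha$. We have $\phi_n(s)\le Cs^b$ on $[0,1]$. This is Potter's bound if $ns\ge1$; otherwise $\Phi(ns)\le(ns)^b\le Cs^b\Phi(n)$. The integral over $[0,\delta]$ is thus at most a constant times
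$$\int_{[0,\delta]}x^\sigma\rho_n(dx)\le\Phi(n)\,r_n^{-\sigma}\int_0^{\delta r_n}\sigma y^{\sigma-1}\bar F_\varepsilon(y)\,dy\longrightarrow\frac{\sigma}{\sigma-\alpha}\,\delta^{\sigma-\alpha},$$
by Karamata's theorem. Letting $\delta\downarrow0$ and using (8), we find
$$\mathbb Ee^{-\xi_n(f)}\to\exp\Big(-\int_0^\infty h^\beta\,dm_\alpha\Big).$$

The limit in (S) attaches independent finite clusters to the points of a Poisson process with intensity $m_\alpha$. The cluster at $x$ has Laplace functional $\mathbb E(1-h(x))^{Q_1}=1-h(x)^\beta$. So the limit has the displayed Laplace functional. It is Radon because, for every $y>0$, the mean number of clusters with a point above $y$ is $\int v(x/y)^\beta m_\alpha(dx)<\infty$. This proves (S).

### The critical regime

Put $c=\Gamma(1-\beta)c_0$ and $V_n=n\,v(\varepsilon/r_n)$. Then $\mathbb EV_n^\beta=n^\beta\Lambda(r_n)$. The normalization and (1) give
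$$c\,\mathbb EV_n^\beta\to1,\qquad n^\beta\bar F_\varepsilon(r_n)\to0,\qquad n\bar F_Z(r_n)\to0.\tag{9}$$
The last relation and regular variation give $V_n=n\bar F_Z(r_n/\varepsilon)\to0$ a.s. Hence $H_n\le CV_n\to0$ a.s.

First we compare $H_n$ with $\theta V_n$. Let $\eta>0$. By (5) there is $\delta>0$ such that $|h_n^\beta-\theta^\beta v^\beta|\le\eta v^\beta$ on $[0,\delta]$ for all large $n$. Since $h_n,v\le1$,
$$\mathbb E\big|H_n^\beta-\theta^\beta V_n^\beta\big|\le\eta\,\mathbb EV_n^\beta+(1+\theta^\beta)\,n^\beta\bar F_\varepsilon(\delta r_n).$$
The last term tends to $0$ by (9) and regular variation. As $\eta$ is arbitrary, $c\,\mathbb EH_n^\beta\to\theta^\beta$.

Next we compare $\Phi(t)$ with $ct^\beta$. By (3) there is $K$ such that $|\Phi(t)-ct^\beta|\le\eta t^\beta$ for $t>K$. Thus
$$\mathbb E\big|\Phi(H_n)-cH_n^\beta\big|\le\eta\,\mathbb EH_n^\beta+\mathbb E\big[(H_n+cH_n^\beta)\mathbf 1_{\{H_n\le K\}}\big].$$
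The last term tends to $0$ by bounded convergence. Hence $\mathbb E\Phi(H_n)\to\theta^\beta$, and (8) gives
$$\mathbb Ee^{-\xi_n(f)}\to e^{-\theta^\beta}=\mathbb Ee^{-\theta S_\beta}.$$
Given $S_\beta$, the limit in (C) is Poisson with intensity $S_\beta\,m_{\alpha'}\otimes\mu$. So this is its Laplace functional, and (C) follows.

### Sup-measures

The sup-measure of a Radon point measure $\zeta$ is
$$M_\zeta(A)=\sup\{x:(x,u)\text{ is an atom of }\zeta,\ u\in A\},\qquad\sup\emptyset=0.$$
Suppose $\zeta_n\to\zeta$ vaguely. If $A$ is compact and $y>M_\zeta(A)$, then $\zeta([y,\infty]\times A)=0$, so the same holds for $\zeta_n$ eventually. If $A$ is open and $0<y<M_\zeta(A)$, then $\zeta((y,\infty]\times A)\ge1$, and again the same holds for $\zeta_n$ eventually.

Thus $\limsup M_{\zeta_n}\le M_\zeta$ on compact sets and $\liminf M_{\zeta_n}\ge M_\zeta$ on open sets. This is the definition of sup-vague convergence. The continuous mapping theorem completes the proof. ∎

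Let $\mathcal M^{\rm is}_{\alpha'}$ be the sup-measure of a Poisson process with intensity $m_{\alpha'}\otimes\mu$, independent of $W$ and $S_\beta$. The conditional intensities found above identify the limiting sup-measures in (N) and (C) as $W^{1/\alpha'}\mathcal M^{\rm is}_{\alpha'}$ and $S_\beta^{1/\alpha'}\mathcal M^{\rm is}_{\alpha'}$. These are the forms given in [5].

## 5. The Pareto case

**Corollary** ([5, Theorem 1.1]). *Let $\bar F_\varepsilon(x)=x^{-\alpha}$ and $\bar F_Z(x)=x^{-\alpha'}$ for $x\ge1$, and let $p_\ell\sim\ell^{-1/\beta}$. Then $\xi_n$ converges to the limit in*

- *(N), if $\alpha>\alpha'\beta$ and $r_n\sim n^{1/\alpha'}$;*
- *(S), if $\alpha<\alpha'\beta$ and $r_n^\alpha\sim\Gamma(1-\beta)n^\beta$;*
- *(C), if $\alpha=\alpha'\beta$ and $r_n^\alpha\sim\Gamma(1-\beta)n^\beta\log(n^\beta)$.*

*Proof.* Here $\nu(t)\sim t^\beta$. In the first case choose $\gamma\in(\alpha',\alpha/\beta)$ and $s\in(\beta,1\wedge(\alpha/\gamma))$. Then
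$$\mathbb E\Big(\sum_\ell p_\ell\varepsilon_\ell^\gamma\Big)^s\le\mathbb E\varepsilon^{\gamma s}\sum_\ell p_\ell^s<\infty,$$
so (N) applies. In the second case, (S) applies with $\gamma=\alpha'$. In the third case, for $x\ge1$,
$$\Lambda(x)=\mathbb E\big[1\wedge(\varepsilon/x)^\alpha\big]=x^{-\alpha}(1+\alpha\log x).$$
This gives both (1) and the stated normalization. ∎

## 6. A complement: general frequencies in the critical regime

Durieu and Wang remark that their proof cannot relax the assumption $\nu(t)\sim c_0t^\beta$. Inequality (8) handles general $\nu$, with a normalization defined through
$$\psi_n(r)=\mathbb E\,\Phi\big(n\bar F_Z(r/\varepsilon)\big).$$

**Theorem 2.** *Suppose $\alpha=\alpha'\beta$, $\nu\in RV_\beta$, $\bar F_\varepsilon\in RV_{-\alpha}$, $\bar F_Z\in RV_{-\alpha'}$, and*
$$\mathbb E\,\nu(\varepsilon^{\alpha'})=\infty,\qquad \mathbb E\tilde Z_\beta^\alpha=\infty.$$
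*Then there is a sequence with $\psi_n(r_n)\to1$. For every such sequence, the conclusion of (C) holds in both schemes.*

By the finiteness criteria in [5, Sections 3.1 and 3.2], the two moment conditions say that neither the limit in (N) nor the limit in (S) is a Radon measure. The proof does not use this interpretation.

*Proof.* Take any sequence with $\psi_n(r_n)$ bounded. Each $\psi_n$ is nonincreasing, and $\psi_n(r)\to\infty$ for fixed $r$, so $r_n\to\infty$. Put $V_n=n\,v(\varepsilon/r_n)$, so that $\psi_n(r_n)=\mathbb E\Phi(V_n)$. We claim that
$$n\bar F_Z(r_n)\to0,\qquad\Phi(n)\bar F_\varepsilon(r_n)\to0.\tag{10}$$

Suppose $n\bar F_Z(r_n)\ge a>0$ along a subsequence. Along it, Fatou's lemma gives
$$\liminf\psi_n(r_n)\ge\mathbb E\Phi(a\varepsilon^{\alpha'})\ge(1-e^{-a})\,\mathbb E\nu(\varepsilon^{\alpha'})=\infty,$$
a contradiction. For the second claim, the monotone function $v$ is continuous almost everywhere. So, as in the proof of (S), for each $\delta>0$,
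$$\frac{\psi_n(r_n)}{\Phi(n)\bar F_\varepsilon(r_n)}\ge\int_{(\delta,\infty)}\phi_n(v(x))\,\frac{\mathbb P(\varepsilon/r_n\in dx)}{\bar F_\varepsilon(r_n)}\longrightarrow\int_\delta^\infty v^\beta\,dm_\alpha.$$
As $\delta\downarrow0$, the right side increases to $\mathbb E\tilde Z_\beta^\alpha=\infty$. This proves (10). In particular, $H_n\le CV_n\to0$ a.s.

Let $\eta>0$. By (5) and the uniform convergence of $\Phi(ts)/\Phi(t)$, there are $K,\delta>0$ such that for large $n$,
$$D_n:=\big|\Phi(H_n)-\theta^\beta\Phi(V_n)\big|\le\eta\,\Phi(V_n)\quad\text{on }\{V_n>K,\ \varepsilon\le\delta r_n\}.$$
The event $\{V_n\le K\}$ contributes $o(1)$ to $\mathbb ED_n$, by bounded convergence. The event $\{\varepsilon>\delta r_n\}$ contributes at most $(1+\theta^\beta)\Phi(n)\bar F_\varepsilon(\delta r_n)$, which is $o(1)$ by (10). Hence
$$\mathbb E\Phi(H_n)=\theta^\beta\psi_n(r_n)+o(1).\tag{11}$$
If $\psi_n(r_n)\to1$, then (8) and (11) give the conclusion of (C).

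It remains to construct such a sequence. The function $\psi_n$ is right-continuous and tends to $0$ at infinity. So $r_n=\inf\{r\ge1:\psi_n(r)\le1\}$ satisfies $\psi_n(r_n)\le1$, and therefore $r_n\to\infty$.

Fix $\lambda>1$. The only properties of $h_n$ used for (11) were $0\le h_n\le1$ and (5). These hold for $x\mapsto v(\lambda x)$ with $\theta=\lambda^{\alpha'}$. Thus, for large $n$,
$$1<\psi_n(r_n/\lambda)=\lambda^\alpha\psi_n(r_n)+o(1).$$
Letting $\lambda\downarrow1$ gives $\psi_n(r_n)\to1$. ∎

**Example.** The change of normalization is necessary. Take the Pareto laws of Section 5 with $\alpha=\alpha'\beta$, and let $\nu(t)\sim t^\beta(\log t)^\tau$ with $\tau>-1$. Both moment conditions hold. For $r\ge1$, a change of variables gives
$$\psi_n(r)=r^{-\alpha}\Big(\Phi(n)+\beta n^\beta\int_{nr^{-\alpha'}}^n\Phi(t)\,t^{-\beta-1}dt\Big).$$
By (3), Theorem 2 applies with
$$r_n^\alpha=\frac{\beta\,\Gamma(1-\beta)}{1+\tau}\,n^\beta(\log n)^{1+\tau}.$$
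For this sequence, $\Gamma(1-\beta)\nu(n)\Lambda(r_n)\to1+\tau$. So the normalization in (C) would give the wrong scale whenever $\tau\ne0$.
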